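\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spr}{spr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Cancellation for surfaces via non-archimedean discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

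\begin{abstract}
Flenner, Kaliman and Zaidenberg proved that a normal affine surface $X$ with an
$\A^1$-fibration over a smooth affine curve has the cancellation property exactly
when it is a parabolic $\G_m$-surface. We give a short proof of this theorem,
singular points and multiple fibers included. Over each point of the base, $X$ is
encoded by finitely many discs in the field of Puiseux series, and the parabolic
surfaces are those with one disc over every point. Translating the discs
separately does not change the cylinder $X\times\A^1$, whereas pulling them far
apart does change $X$. The same argument classifies the cylinders up to
isomorphism over the base.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. The Zariski
Cancellation Problem is to decide whether a variety $X$ can be recovered from its
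cylinders $X\times\A^n$. Following \cite{FKZ1}, call $X$ a \emph{Zariski factor}
if every variety $Y$ with $Y\times\A^n\cong X\times\A^n$ for some $n$ is
isomorphic to $X$, and a \emph{Zariski $1$-factor} if this is so for $n=1$.

Affine curves are Zariski factors (\cite{AHE}), and so is the affine plane
(\cite{Fu,MS}). An affine variety without nontrivial $\G_a$-actions is a Zariski
$1$-factor (\cite{BML}). Among normal affine surfaces this leaves those which are
$\A^1$-fibered over an affine curve. Here cancellation can fail, as Danielewski
discovered (\cite{Da}; see also \cite{Fi,MM}). Such a surface is a \emph{parabolic
$\G_m$-surface} if $\G_m$ acts on it effectively and preserves each fiber. Our
purpose is to give a short proof of the following theorem.

\begin{thm}[Flenner, Kaliman and Zaidenberg {\cite[Thm.\ 0.3]{FKZ1}}]\label{thm:main}
Let $X$ be a normal affine surface with an $\A^1$-fibration $\pi\colon X\to C$
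over a smooth affine curve. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is a Zariski factor;
\item[(ii)] $X$ is a Zariski $1$-factor;
\item[(iii)] $X$ is a parabolic $\G_m$-surface.
\end{itemize}
\end{thm}

Clearly (i) implies (ii). We prove (iii)$\Rightarrow$(i) in Theorem
\ref{thm:factor}, and (ii)$\Rightarrow$(iii), for the given fibration $\pi$, in
Theorem \ref{thm:nonfactor}.

Choose a coordinate $u$ on the generic fiber of $\pi$. For $p\in C$, the values of
$u$ on the Puiseux arcs in $X$ over $p$ fill a finite union $E_p$ of discs. The
family $E=(E_p)$, which we call the \emph{disc system} of $X$, determines $X$, and
$\pi$ is parabolic exactly when every $E_p$ is a single disc. The cylinder
remembers the radii of the discs and the Galois action on them, but forgets their
positions.

\begin{thm}\label{thm:cyl}
Let $X$ and $X'$ be normal affine surfaces $\A^1$-fibered over $C$, with disc
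systems $E$ and $E'$, and let $n\ge1$. Then $X\times\A^n\cong X'\times\A^n$ over
$C$ if and only if there is $J\in k(C)^*$ such that, for every $p\in C$, the
maximal discs of $JE_p$ and of $E'_p$ can be matched by a Galois equivariant
bijection preserving the radii.
\end{thm}

So, if some $E_p$ consists of several discs, we may pull them apart and keep the
cylinder. Once they are far apart, a count of the critical points of a polynomial
shows that the surface has only one $\A^1$-fibration over an affine curve. The
distance between the discs, relative to their size, then distinguishes infinitely
many of these surfaces.

The proof in \cite{FKZ1} passes to a cyclic cover with reduced fibers, decomposes
it into equivariant affine modifications, and lifts isomorphisms step by step by
means of the flexibility and jet interpolation theorems of \cite{AFKKZ}. It tells
the resulting surfaces apart by the theory of extended graphs of Gizatullin
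surfaces. For smooth complex surfaces and $n=1$, Dubouloz \cite{Du2} gave another
approach, with some proofs sketched, through torsors over non-separated algebraic
spaces. None of these tools is used below. Beyond the basic geometry of curves and
normal varieties we quote two classical theorems on the affine plane, stated in
Section \ref{ss:classical}. They enter only for the toric surfaces $\A^2/\mu_d$,
where \cite{FKZ1} uses them too.

\begin{rem}
Several ingredients come from earlier work. For $n=1$, Theorem \ref{thm:cyl} is
known in other terms for reduced fibers (\cite[Thm.\ 0.3]{FKZ2}) and for smooth
surfaces (\cite{Du2}). The description of models of a line by valuations and discs
goes back to Mac Lane, see \cite[\S4.4]{Ru}; closely related are the charts and
trees of \cite{Fi,Du1} and the Puiseux arcs of \cite{KPZ}. Formula \eqref{eq:Phi}
is the one used by Moser-Jauslin and Poloni \cite[Prop.\ 5.2.1]{MJP}, with Hermite
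interpolation, to make Danielewski's trick explicit; compare Asanuma's
construction \cite{As}. Their setting is that of Galois invariant discs of equal
radii. Our observation is that the formula works for all normal surfaces if its
polynomials approximate piecewise translations. Pulling the discs apart is a
variant of the stretching of \cite[\S7]{FKZ1}. Section \ref{sec:parabolic} follows
the plan of \cite[\S6]{FKZ1} (a determinant, a count of multiple fibers, a cyclic
cover), with shorter proofs of the steps.
\end{rem}

\section{Generalities}

\subsection{Classical facts}\label{ss:classical}
Throughout, $C=\Spec R$ is a smooth affine curve, $K=\Frac R$, and points of $C$
are closed. An \emph{$\A^1$-fibered surface} over $C$ is a normal affine surface
$X=\Spec A$ with a surjective morphism $\pi\colon X\to C$ whose general fibers are
isomorphic to $\A^1$. The generic fiber then has genus zero and a single geometric
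point at infinity, which is therefore $K$-rational (cf.\ \cite{KM}). Thus
\begin{equation}\label{eq:generic}
R\subset A\subset A\otimes_RK=K[u],\qquad\text{and so}\qquad A[1/f]=R[1/f][u]
\end{equation}
for some nonzero $f\in R$. Conversely, \eqref{eq:generic} implies that the general
fibers are affine lines. The coordinate $u$ is unique up to an affine substitution
over $K$.

We use L\"uroth's theorem in the following form: over any field, a smooth affine
curve dominated by $\A^1$ is isomorphic to $\A^1$. Indeed, its completion is
$\PP^1$, and its only point at infinity is the image of $\infty$.

The next two theorems are needed only at the end of Section \ref{sec:parabolic}.

\begin{thm}[Fujita, Miyanishi and Sugie \cite{Fu,MS}]\label{thm:FMS}
If $Y\times\A^n\cong\A^{n+2}$, then $Y\cong\A^2$.
\end{thm}

\begin{thm}[see {\cite[Thm.\ 4.3]{Ka}}]\label{thm:lin}
An action of a finite group on $\A^2$ is linear in suitable polynomial
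coordinates.
\end{thm}

\subsection{Discs and polynomials}

\begin{nota}
For $p\in C$ let $K_p\cong k((t))$ be the completion of $K$ at $p$, let $\Omega_p$
be an algebraic closure of $K_p$, and let $G_p=\Gal(\Omega_p/K_p)$. The absolute
value $|a|_p=e^{-\ord_p a}$ extends uniquely to $\Omega_p$. It is $G_p$-invariant,
with value group $e^{\Q}$ and residue field $k$, and nonzero integers have
absolute value $1$. The index $p$ is dropped when it is clear.

A \emph{disc} is a set $D(c,r)=\{a\in\Omega:|a-c|\le r\}$ with $r\in e^{\Q}$. We
let $U=D(0,1)$ and denote the reduction $U\to k$ by a bar. Two discs are nested or
disjoint. A \emph{multidisc} is a nonempty finite union of disjoint discs, its
\emph{components}. As $k$ is infinite, no disc is a finite union of smaller ones.
So every disc in a multidisc lies in one component.
\end{nota}

Write $\|g\|_W=\sup_W|g|$. A nonzero polynomial over $k$ does not vanish on all of
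$k^N$. Therefore
\begin{equation}\label{eq:gauss}
\Big\|\sum a_Ix^I\Big\|_{U^N}=\max|a_I|,
\end{equation}
and this norm is multiplicative. Rescaling, for
$g=\sum a_i(u-c)^i=\alpha\prod(u-b_j)$ we get
\begin{equation}\label{eq:norm}
\|g\|_{D(c,r)}=\max_i|a_i|r^i=|\alpha|\prod_j\max(r,|c-b_j|).
\end{equation}

\begin{lem}\label{lem:poly}
Let $g$ be a nonconstant polynomial over $\Omega$.
\begin{itemize}
\item[(a)] If $g\in\Omega[u]$, then $\{|g|\le1\}$ is a multidisc.
\item[(b)] If $g\in\Omega[x_1,\dots,x_N]$, then $g$ maps any product of $N$ discs
onto a disc.
\item[(c)] If the roots of $g\in\Omega[u]$ lie in a disc $D$ of radius $r$, and two
of them are at distance $r$, then $g'$ has a root $a$ with $|g(a)|=\|g\|_D$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $b$ be a root of $g$. For $c=b$ the right side of \eqref{eq:norm} increases
strictly from $0$ to $\infty$ with $r$, and equals $1$ for some $r_b\in e^{\Q}$. If
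$b$ is a root nearest to $a\in\Omega$, then $|a-b_j|=\max(|a-b|,|b-b_j|)$ for all
$j$, so $|g(a)|\le1$ forces $|a-b|\le r_b$. Hence
$\{|g|\le1\}=\bigcup_bD(b,r_b)$.

(b) After affine substitutions the product is $U^N$, $g(0)=0$, and
$\|g\|_{U^N}=1$. Pick $x\in U^N$ with $|g(x)|=1$. For $y\in U$ the polynomial
$q(\tau)=g(\tau x)-y\in U[\tau]$ has nonconstant reduction. It has a root in $U$,
for otherwise $q=q(0)\prod(1-\tau/b_j)$ with all $|b_j|>1$ would have constant
reduction. Thus $g(U^N)=U$.

(c) We may assume that $D=U$ and that $g$ is monic, of degree $\nu$. As $\bar g$
has at least two distinct roots, at most $\nu-2$ of the $\nu-1$ roots of
$\bar g'$, counted with multiplicity, are roots of $\bar g$. Any other root of
$\bar g'$ lifts to a root $a$ of the monic polynomial $g'/\nu\in U[u]$, and
$|g(a)|=1$.
\end{proof}

Part (b) of the next lemma is a simple case of the non-archimedean Runge theorem.

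\begin{lem}\label{lem:runge}
Let $M\subset\Omega_p$ be a $G_p$-stable multidisc.
\begin{itemize}
\item[(a)] There are points $c_D\in D$, one in each component, with
$c_{\sigma D}=\sigma c_D$ for all $\sigma\in G_p$.
\item[(b)] Any $G_p$-equivariant function $M\to\Omega_p$ which is constant on each
component is a uniform limit of polynomials in $K_p[u]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take one component $D$ in each $G_p$-orbit. The orbit of a point of $D$ under
the stabilizer of $D$ is finite, and its barycenter $c_D$ lies in $D$, since
nonzero integers are units. Put $c_{\sigma D}=\sigma c_D$.

(b) Let $\mathcal R$ be the algebra of functions $M\to\Omega$ which are uniform
limits of polynomials in $\Omega[u]$. Let $M'$ be a union of at least two
components whose indicator function $\one_{M'}$ lies in $\mathcal R$. After an
affine substitution, $\{0,1\}\subset M'\subset U$. Each component of $M'$ then has
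radius $<1$, so it reduces to one point of $k$. Let $M''\subsetneq M'$ be the union
of those reducing to $0$. Choose $g\in k[u]$ equal to $1$ at $0$ and to $0$ at the
other points of the reduction of $M'$. Then $\chi=g\one_{M'}\in\mathcal R$
satisfies $\|\chi-\one_{M''}\|_M<1$. The substitution
$\chi\mapsto3\chi^2-2\chi^3$ replaces this error by at most its square. Iterating,
we find that $\one_{M''}$, and so also $\one_{M'\setminus M''}$, lies in
$\mathcal R$.

Starting from $M'=M$, we conclude that $\mathcal R$ contains every function
$\varphi$ constant on the components. If $\varphi$ is equivariant and
$\|P-\varphi\|_M\le\varepsilon$, then the same bound holds for the finitely many
$G_p$-conjugates of $P$, and for their mean, which lies in $K_p[u]$.
\end{proof}

\section{$\A^1$-fibered surfaces via discs}

\subsection{The disc system of a surface}

\begin{defi}[\emph{Disc system}]
A \emph{disc system} on $C$ is a family $E=(E_p)_{p\in C}$ of $G_p$-stable
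multidiscs $E_p\subset\Omega_p$ with $E_p=U_p$ for all but finitely many $p$.
\end{defi}

For a subring $S\subset K[x_1,\dots,x_N]$ and a family $W$ of subsets
$W_p\subset\Omega_p^N$ put
\begin{align*}
E(S)_p&=\{a\in\Omega_p^N:\ |g(a)|_p\le1\text{ for all }g\in S\},\\
\Int(W)&=\{g\in K[x_1,\dots,x_N]:\ \|g\|_{W_p}\le1\text{ for all }p\in C\}.
\end{align*}
Both constructions are compatible with the automorphisms of $\A^N_K$. For new
variables $v=(v_1,\dots,v_n)$ we have, using \eqref{eq:gauss},
\begin{equation}\label{eq:product}
E(S[v])=E(S)\times U^n\qquad\text{and}\qquad\Int(W\times U^n)=\Int(W)[v].
\end{equation}

\begin{prop}\label{prop:system}
Let $X=\Spec A$ be an $\A^1$-fibered surface over $C$, with $A\subset K[u]$ as in
\eqref{eq:generic}. Then $E=E(A)$ is a disc system, and $A=\Int(E)$.
\end{prop}

\begin{proof}
Let $x\in\pi^{-1}(p)$. Choose an irreducible curve through $x$ not contained in the
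fiber, and a branch of it at $x$. The completion of its function field along this
branch is a finite extension of $K_p$, so it embeds in $\Omega_p$. We obtain a
local $R$-homomorphism $\cO_{X,x}\to U_p$. The induced map $K[u]\to\Omega_p$ is the
evaluation at a point $a_x\in E_p$. In particular $E_p\neq\varnothing$.

It suffices to impose the condition $|g|\le1$ on finitely many generators of $A$.
So $E_p$ is a multidisc by Lemma \ref{lem:poly}(a). It is $G_p$-stable, and by
\eqref{eq:generic} it equals $U_p$ if $f(p)\ne0$.

Clearly $A\subset\Int(E)$. Let $g\in K[u]\setminus A$. As $X$ is normal, $g$ has a
pole along a prime divisor, which by \eqref{eq:generic} lies in a fiber
$\pi^{-1}(p)$. At a general point $x$ of this divisor $1/g$ is regular and
vanishes. Hence $|g(a_x)|_p>1$, and $g\notin\Int(E)$.
\end{proof}

We call $E$ the \emph{disc system of $X$}. Replacing $u$ by $\alpha u+\beta$, where
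$\alpha\in K^*$ and $\beta\in K$, replaces each $E_p$ by $\alpha E_p+\beta$.

\subsection{Parabolic surfaces}
We need the Chinese remainder theorem for $R$ in the following form.
\begin{itemize}
\item[($*$)] Given a finite set $\Sigma\subset C$, elements $a_p\in K_p$ for
$p\in\Sigma$, and $\varepsilon>0$, there is $a\in K$ with
$|a-a_p|_p\le\varepsilon$ for $p\in\Sigma$ and $|a|_p\le1$ for $p\notin\Sigma$.
\end{itemize}

\begin{prop}\label{prop:parabolic}
The surface $\pi\colon X\to C$ is parabolic if and only if every $E_p$ is a disc.
In this case, after a translation of $u$, one has $E_p=D(0,r_p)$ for all $p$, and
\begin{equation}\label{eq:graded}
A=\bigoplus_{i\ge0}\{a\in K:\ |a|_p\,r_p^i\le1\text{ for all }p\}\,u^i.
\end{equation}
\end{prop}

\begin{proof}
An effective $\G_m$-action along the fibers is given by a nontrivial grading of
$A$ with $R$ in degree $0$. The grading extends to $K[u]$. The subspace $K+Ku$ is
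stable under all $K$-automorphisms, hence graded. So we may take $u$ homogeneous,
necessarily of nonzero degree. Then $A$ is generated by finitely many monomials
$au^i$, and every $E_p$ is a disc.

Conversely, let every $E_p$ be a disc. By Lemma \ref{lem:runge}(a) it meets $K_p$,
so by ($*$) some $c\in K$ lies in all the $E_p$. Replace $u$ by $u-c$. Now
\eqref{eq:graded} follows from Proposition \ref{prop:system} and \eqref{eq:norm},
and this grading defines the required action.
\end{proof}

\section{Rigidity of cylinders under translation of discs}

\begin{defi}[\emph{Congruence}]
Two disc systems $E$ and $E'$ are \emph{congruent} if for every $p$ there is a
$G_p$-equivariant bijection $D\mapsto D'$ from the components of $E_p$ to those of
$E'_p$ which preserves the radii.
\end{defi}

The following theorem constructs a new surface and an isomorphism of cylinders at
the same time.

\begin{thm}\label{thm:move}
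Let $X=\Spec A$ be an $\A^1$-fibered surface over $C$ with disc system $E$, and let
$E'$ be any disc system congruent to $E$. Then $X'=\Spec\Int(E')$ is an
$\A^1$-fibered surface over $C$ with disc system $E'$, and
$X\times\A^1\cong X'\times\A^1$ over $C$.
\end{thm}

\begin{proof}
Choose centers for the components of $E_p$ and $E'_p$ as in Lemma
\ref{lem:runge}(a). The translations
\[
\theta_p(a)=a+c_{D'}-c_D,\qquad a\in D,
\]
define a $G_p$-equivariant bijection $\theta_p\colon E_p\to E'_p$. Choose a nonzero
$f\in R$ which vanishes wherever $E_p$ or $E'_p$ differs from $U_p$, and to such
high order that all components of $E_p$ have radius at least $|f|_p$. Let $\Sigma$
be the set of all zeros of $f$. Apply Lemma \ref{lem:runge}(b) to
$\theta_p^{\pm1}-\mathrm{id}$ for $p\in\Sigma$, and then ($*$) to the coefficients.
Since multidiscs are bounded, we get polynomials $P,Q$ over $K$ whose coefficients
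are regular on $C\setminus\Sigma$ and which satisfy
\[
\|P-\theta_p\|_{E_p}\le|f|_p,\qquad\|Q-\theta_p^{-1}\|_{E'_p}\le|f|_p
\qquad\text{for all }p\in\Sigma.
\]
The relations
\begin{equation}\label{eq:Phi}
u'=P(u)+fv,\qquad u=Q(u')+fv'
\end{equation}
can be solved for $(u',v')$ and also for $(u,v)$. So they define an automorphism
$\Phi\colon(u,v)\mapsto(u',v')$ of $\A^2_K$.

We claim that $\Phi(E_p\times U_p)=E'_p\times U_p$ for all $p$. By symmetry it
suffices to prove the inclusion $\subset$. For $p\notin\Sigma$ both
$E_p\times U_p$ and $E'_p\times U_p$ equal $U_p^2$, and $\Phi$ has coefficients in
$U_p$. For $p\in\Sigma$ let $u\in D$ and $|v|\le1$. Then
$|u'-\theta_p(u)|\le|f|$, so $u'\in D'$. As $\theta_p\colon D\to D'$ is a
translation, also $|\theta_p^{-1}(u')-u|\le|f|$. Hence $|Q(u')-u|\le|f|$, that is,
$|v'|\le1$. This proves the claim.

Put $A'=\Int(E')$. By the claim, \eqref{eq:product}, and Proposition
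\ref{prop:system}, $\Phi$ induces an isomorphism of $R$-algebras
\[
A'[v']=\Int(E'\times U)\ \cong\ \Int(E\times U)=A[v].
\]
Hence $A'$ is a finitely generated normal domain of dimension $2$, and $X'\to C$ is
surjective. Some nonzero $R$-multiple of $u'$ lies in $A'$, so
$A'\otimes_RK=K[u']$. Finally,
$E(A')\times U=E(A'[v'])=\Phi(E(A[v]))=E'\times U$, whence $E(A')=E'$.
\end{proof}

\begin{prop}\label{prop:converse}
Let $X,X'$ be $\A^1$-fibered surfaces over $C$ with disc systems $E,E'$. If
$X\times\A^n\cong X'\times\A^n$ over $C$, then $E'$ is congruent to $JE$ for some
$J\in K^*$.
\end{prop}

\begin{proof}
On the generic fibers the isomorphism is an automorphism $\Phi$ of $\A^{n+1}_K$.
Let $J\in K^*$ be its Jacobian determinant. By \eqref{eq:product},
$\Phi(E_p\times U^n)=E'_p\times U^n$. Let $D$ be a component of $E_p$. By Lemma
\ref{lem:poly}(b), applied to the first coordinate of $\Phi$, we have
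$\Phi(D\times U^n)\subset D'\times U^n$ for some component $D'$ of $E'_p$. The same
applies to $\Phi^{-1}$, so equality holds and $D\mapsto D'$ is a bijection. It is
$G_p$-equivariant because $\Phi$ is defined over $K$.

Let $r,r'$ be the radii of $D,D'$, and identify both discs with $U$ by affine maps.
Then $\Phi$ becomes a polynomial automorphism which maps $U^{n+1}$ onto itself and
whose Jacobian has absolute value $|J|_p\,r/r'$. By \eqref{eq:gauss}, this
automorphism and its inverse have coefficients in $U$. So its Jacobian is a unit,
and $r'=|J|_p\,r$.
\end{proof}

Since $JE$ is the disc system of $X$ in the coordinate $Ju$, Theorem
\ref{thm:cyl} follows from Theorem \ref{thm:move} and Propositions
\ref{prop:system} and \ref{prop:converse}.

\section{Cancellation for parabolic $\G_m$-surfaces}\label{sec:parabolic}

\begin{thm}\label{thm:factor}
If $\pi\colon X\to C$ is parabolic and $X\times\A^n\cong Y\times\A^n$, then
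$X\cong Y$.
\end{thm}

The variety $Y$ is closed in $Y\times\A^n$, hence affine, and it is a normal
surface. Write $X=\Spec A$ as in \eqref{eq:graded} and $Y=\Spec B$, and identify
\[
A[v]=B[s],\qquad v=(v_1,\dots,v_n),\quad s=(s_1,\dots,s_n).
\]
Put $L=\Frac B$. The proof splits according to whether $R$ is contained in $B$.

\begin{lem}\label{lem:overC}
If $R\subset B$, then $X\cong Y$.
\end{lem}

\begin{proof}
The morphism $Y\to C$ is surjective, and $(B\otimes_RK)[s]=K[u,v]$. So the generic
fiber of $Y\to C$ is a smooth affine curve dominated by a line in $\A_K^{n+1}$, and
it is $\A^1_K$ by L\"uroth's theorem. Thus $Y$ is $\A^1$-fibered over $C$. By
Proposition \ref{prop:converse}, its disc system has over each $p$ a single disc,
of radius $|J|_p\,r_p$. By Proposition \ref{prop:parabolic} we may center these
discs at $0$. Then $X$ and $Y$ both have the disc system $JE$ in suitable
coordinates, and Proposition \ref{prop:system} gives $X\cong Y$.
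\end{proof}

\begin{lem}\label{lem:toric}
If $R\not\subset B$, then $A=k[x,y]^{\mu_d}$ for an action
$\zeta.(x,y)=(\zeta x,\zeta^{-l}y)$ of the group of $d$th roots of unity, $d\ge1$.
Moreover, $x^d=bg^d$ with $b\in L^*$ and $g\in L[s]$.
\end{lem}

\begin{proof}
Some element of $R$ is nonconstant on a line in a fiber of $Y\times\A^n\to Y$. So
$C$ is dominated by $\A^1$, and $R=k[z]$, where $z$ has degree $N>0$ in, say,
$s_1$. For $p\in C=k$ write $r_p=e^{-l_p/d_p}$ with $l_p,d_p$ coprime and
$d_p\ge1$.

We first show that the divisor of $z-p$ on $X$ is divisible by $d_p$. By
\eqref{eq:norm}, $\|\cdot\|_{E_p}$ defines an absolute value on $K(u)$ with value
group $e^{\Z/d_p}$. The prime ideal $\mathfrak p=\{g\in A:\|g\|_{E_p}<1\}$ contains
$z-p$, and $g^{d_p}/(z-p)\in\Int(E)=A$ for all $g\in\mathfrak p$. So $\mathfrak p$
is the only minimal prime of $z-p$. The discrete valuation ring $A_{\mathfrak p}$
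is contained in the valuation ring of $\|\cdot\|_{E_p}$, hence equal to it. Thus
$z-p$ has order $d_p$ along $\mathfrak p$, as required.

The ring $L[s]$ is a localization of $A[v]$, and it is factorial with unit group
$L^*$. It follows that
\[
z-p=b_p\,g_p^{d_p}\qquad\text{with }b_p\in L^*,\ g_p\in L[s].
\]
For $p\ne q$ the polynomials $g_p$ and $g_q$ are coprime, so
$g_p^{d_p-1}g_q^{d_q-1}$ divides $\partial z/\partial s_1$. Comparing degrees in
$s_1$ gives $N(2-1/d_p-1/d_q)\le N-1$. So $d_p>1$ for at most one $p$.

After translating $z$ and multiplying $u$ by an element of $k(z)^*$, we have
$r_p=1$ for $p\neq0$ and $r_0=e^{-l/d}$, where $d=d_0$. By \eqref{eq:graded}, $A$
is spanned by the monomials $z^ju^i$ with $i\ge0$, $j\in\Z$, and $dj+li\ge0$. It
remains to substitute $z=x^d$ and $u=x^ly$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
By Lemma \ref{lem:overC} we may assume that we are in the situation of Lemma
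\ref{lem:toric}. Let $V=\Spec k[x,y]$ and $T=k[x,y,v]$, with $\mu_d$ acting
trivially on $v$. Then $T^{\mu_d}=B[s]$. Since $(x/g)^d=b$, the field
$\tilde L=L(x/g)$ is finite over $L$. It is $\mu_d$-stable, and
$\Frac T=L(s)(x)=\tilde L(s)$. Let $\tilde B$ be the integral closure of $B$ in
$\tilde L$. Both $T$ and $\tilde B[s]$ are normal and integral over $B[s]$, and
they have the same fraction field. Hence
\[
T=\tilde B[s],\qquad\text{and so}\qquad\tilde B^{\mu_d}=B.
\]
By Theorems \ref{thm:FMS} and \ref{thm:lin}, $\Spec\tilde B$ is equivariantly
isomorphic to a two-dimensional representation $V'$ of $\mu_d$. We obtain an
equivariant isomorphism of varieties $V\oplus k^n\cong V'\oplus k^n$, with trivial
action on $k^n$. Its differential at the origin is an isomorphism of
representations. By complete reducibility $V\cong V'$, and so
$X=V/\mu_d\cong V'/\mu_d\cong Y$.
\end{proof}

\section{Non-cancellation}

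In this section we prove the remaining implication of Theorem \ref{thm:main}.

\begin{thm}\label{thm:nonfactor}
Let $\pi\colon X\to C$ be an $\A^1$-fibered surface which is not parabolic. Then
there are infinitely many $\A^1$-fibered surfaces $X_N$ over $C$, pairwise
non-isomorphic as abstract surfaces, with $X_N\times\A^1\cong X\times\A^1$ over
$C$. In particular, $X$ is not a Zariski $1$-factor.
\end{thm}

\subsection{Spread and uniqueness of the fibration}

\begin{defi}[\emph{Spread}]
The \emph{spread} of a multidisc $M$ is $\spr M=\log(\delta/r)\ge0$, where $\delta$
is the diameter of $M$ and $r$ is the largest radius of a component.
\end{defi}

The spread is invariant under affine maps. So, for the disc system of a surface,
$\spr E_p$ depends only on the pair of rings $R\subset A$ and on $p$.

Surfaces with two $\A^1$-fibrations over affine curves are known to be very special
(\cite{Gi,ML}). We only need the following bound, which has a direct proof.

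\begin{prop}\label{prop:bound}
Let $X=\Spec A$ be an $\A^1$-fibered surface over $C=\Spec R$ with disc system $E$.
Suppose that $X$ is also $\A^1$-fibered over a smooth affine curve $\Spec R'$,
where $R'\ne R$ as subrings of $A$. If $E_p$ has $m$ components, then
$\spr E_p<m$.
\end{prop}

\begin{proof}
We may assume that $m\ge2$. Then $\rho:=\spr E_p=\log(\delta/r)$ is positive.

The ring $R=A\cap K$ is algebraically closed in $A$, and so is $R'$. As $R\ne R'$,
each of the two fibrations is nonconstant on the general fibers of the other. By
L\"uroth's theorem, $R=k[z]$ and $R'=k[h]$, where $h\in K[u]$ has degree $\nu\ge1$
in $u$. For general $\lambda\in k$ we have $A/(h-\lambda)\cong k[\tau]$, and the
image of $z$ is a polynomial in $\tau$ of degree $\dim_KK[u]/(h-\lambda)=\nu$. We
shall show that this polynomial has at least $\nu\rho/m$ critical points. Then
$\nu\rho/m\le\nu-1$, and so $\rho<m$.

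\smallskip
\noindent\textbf{Claim.} \emph{The polynomial $\partial h/\partial u$ has a root
$a\in\Omega_p$ with $\log|h(a)|\ge\nu\rho/m$.}
\smallskip

For general $\lambda$ the ring $A/(h-\lambda)$ is integral over $R$, so every
$R$-homomorphism from it to $\Omega_p$ has values in $U_p$. This says that all the
roots of $h-\lambda$ lie in $E_p$. For a component $D$ of $E_p$ we have
$\|h-\lambda\|_D\le1$, with strict inequality for at most one $\lambda\in k$. So,
subtracting a general constant from $h$, which does not affect the Claim, we may
assume that the roots of $h$ lie in $E_p$ and that $\|h\|_D=1$ for every component
$D$.

Let $\Delta$ be the disc of radius $\delta$ containing $E_p$, and let $\alpha$ be
the leading coefficient of $h$. Some component $D$ contains at least $\nu/m$ roots,
counted with multiplicity. By \eqref{eq:norm},
\[
\|h\|_\Delta=|\alpha|\delta^\nu\qquad\text{and}\qquad
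1=\|h\|_D\le|\alpha|\delta^\nu(r/\delta)^{\nu/m}.
\]
Hence $\log\|h\|_\Delta\ge\nu\rho/m>0$. Fix a root $b$ and a point $c\in E_p$ with
$|c-b|=\delta$. If all the roots were at distance $<\delta$ from $b$, we would have
$|h(c)|=|\alpha|\delta^\nu>1$, which is impossible as $h\in A$. So two roots are at
distance $\delta$, and Lemma \ref{lem:poly}(c) proves the Claim.

\smallskip
The element $a$ is algebraic over $K$. The kernel of the evaluation $A\to K(a)$
defines an irreducible curve $Z\subset X$ with function field $K(a)$. It dominates
$C$, and $\partial h/\partial u$ vanishes on it. The inclusion
$K(a)\subset\Omega_p$ determines a place of $Z$ whose normalized valuation is a
positive integer multiple of $\ord_p$. By the Claim, $h$ has a pole of order at
least $\nu\rho/m$ at this place. So $h|_Z$ has degree at least $\nu\rho/m$, and a
general fiber $\Gamma=h^{-1}(\lambda)\cong\A^1$ meets $Z$ in at least that many
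distinct points. They lie in the open set $\{f\ne0\}$ of \eqref{eq:generic}, where
$(z,u)$ are coordinates. At each of them $dh=(\partial h/\partial z)\,dz$, and
$dh\ne0$ because the scheme $\Gamma$ is smooth. So they are critical points of
$z|_\Gamma$, as required.
\end{proof}

\subsection{Pulling the discs apart}

\begin{proof}[Proof of Theorem \ref{thm:nonfactor}]
Let $E$ be the disc system of $X$. By Proposition \ref{prop:parabolic}, some $E_p$
has $m\ge2$ components $D(c_i,r_i)$. Choose their centers as in Lemma
\ref{lem:runge}(a), and let $t$ be a uniformizer of $K_p$. For $N\ge0$ put
\[
E^N_p=\bigcup_{i=1}^mD(t^{-N}c_i,r_i)\qquad\text{and}\qquad E^N_q=E_q
\quad\text{for }q\ne p.
\]
The distances between the centers are multiplied by $e^N$. So the new discs are
disjoint, $E^N$ is a disc system congruent to $E$, and
$\spr E^N_p=\spr E_p+N$. By Theorem \ref{thm:move}, $E^N$ is the disc system of an
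$\A^1$-fibered surface $X_N$ with $X_N\times\A^1\cong X\times\A^1$ over $C$.

Let $N\ge m$. By Proposition \ref{prop:bound}, $R$ is the only subring of
$\cO(X_N)$ which defines an $\A^1$-fibration over a smooth affine curve. Hence
$\max_{q\in C}\spr E^N_q$ is an invariant of the abstract surface $X_N$. For large
$N$ it equals $\spr E_p+N$. So the surfaces $X_N$ with $N$ large are pairwise
non-isomorphic.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Classical examples}

In both examples $C=\Spec k[z]$ and $E_p=U_p$ for $p\neq0$.

\begin{exa}[\emph{Danielewski surfaces}, \cite{Da,Fi}]
The surface $z^jy=u^2-1$, $j\ge1$, has
\[
E_0=D(1,e^{-j})\sqcup D(-1,e^{-j}),\qquad\spr E_0=j.
\]
Theorem \ref{thm:cyl}, with $J$ a power of $z$, shows that all these surfaces have
the same cylinder. For $j\ge2$ the fibration is unique by Proposition
\ref{prop:bound}. So no two of the surfaces are isomorphic.
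\end{exa}

\begin{exa}[\emph{A double fiber}, cf.\ \cite{MM,Du2}]
The surface $z^jy=u^2-z$ has an irreducible double fiber over $0$. For $j=1$ it is
the quadric cone. Here $E_0=D(0,e^{-1/2})$ is one disc, and the surface is a
Zariski factor. For $j\ge2$,
\[
E_0=D(\sqrt z,e^{1/2-j})\sqcup D(-\sqrt z,e^{1/2-j}),\qquad\spr E_0=j-1,
\]
and $G_0$ interchanges the two discs. As before, the surfaces with $j\ge2$ are
pairwise non-isomorphic and have the same cylinder.
\end{exa}

\end{document}
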